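\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem{conj}{Conjecture}
\newtheorem*{cornn}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{rem}{Remark}
\newtheorem{exnum}{Example}

\newcommand{\BC}{\mathbb C}
\newcommand{\BD}{\mathbb D}
\newcommand{\BT}{\mathbb T}
\newcommand{\BR}{\mathbb R}
\newcommand{\Ga}{\Gamma}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\renewcommand{\phi}{\varphi}
\newcommand{\NDRN}{\operatorname{NDRN}}
\newcommand{\NDARN}{\operatorname{NDARN}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Range}{\operatorname{Range}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\diag}{\operatorname{diag}}
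\newcommand{\clos}{\operatorname{clos}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ree}{\operatorname{Re}}

\begin{document}

\title{Subnormal Operators of Finite Type,\\ Point Masses, Cubic Symbols\\ and Toeplitz Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yakubovich proved that a pure subnormal operator with finite rank self-commutator is unitarily equivalent to a vector Toeplitz operator with a rational symbol, provided that it has no point masses. We remove this hypothesis. The operators with $r$ point masses correspond exactly to an explicit class of rational symbols, which for $r=0$ is his class of analytic symbols. We also characterize all bounded scalar symbols whose Toeplitz operators are subnormal with finite rank self-commutator. Besides the normal and the analytic cases there is a third one, in which the symbol is algebraic of degree three. It occurs for every rank $n\ge2$. These results disprove two conjectures related to Halmos's Problem~5.
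\end{abstract}

\noindent Primary 47B20; Secondary 47B35, 30H10.

\setcounter{section}{-1}
\section{Introduction}

We compare two classes of operators:

(1) subnormal operators with finite rank self-commutator;

(2) Toeplitz operators on the vector Hardy spaces $H^2_m$.

\noindent One may ask which operators of the first class have a model in the second, and what the symbols of these models are. We answer the first question for all pure operators, and the second one for scalar symbols. This section contains the definitions, the earlier results and our statements.

\medskip
{\bf Subnormal operators.} An operator $S$ on a separable Hilbert space $H\ne0$ is \textit{subnormal} if it is the restriction of a normal operator to an invariant subspace, and \textit{pure} if it is not normal on any non-zero invariant subspace. A pure subnormal operator is \textit{of finite type} if $[S^*,S]=S^*S-SS^*$ has finite rank. We denote by $r(S)$ the dimension of the closed span of the eigenvectors of the minimal normal extension of $S$, and call it \textit{the number of point masses} of $S$. See \cite{Conw} for the general theory and \cite{Xia}, \cite{Y1}, \cite{Y2} for operators of finite type.

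\medskip
{\bf Vector Toeplitz operators.} Let $L^2_m=H^2_m\oplus H^2_{-,m}$ be the $\BC^m$-valued $L^2$ space on the unit circle $\BT$, and let $P_+$, $P_-$ be the projections onto the two summands. For a bounded $m\times m$ matrix function $\Phi$ on $\BT$, we write $M_\Phi$ for multiplication by $\Phi$ on $L^2_m$ and put
$$
T_\Phi x=P_+(\Phi x),\qquad \Ga_\Phi x=P_-(\Phi x),\qquad x\in H^2_m.
$$
If the values of $\Phi$ are normal, then
\begin{equation}\label{comm}
[T_\Phi^*,T_\Phi]=\Ga_{\Phi^*}^*\Ga_{\Phi^*}-\Ga_\Phi^*\Ga_\Phi .
\end{equation}
By Kronecker's theorem, $\Ga_\Phi$ has finite rank if and only if $P_-\Phi$ is rational. We use \cite{Nik} as a reference for such standard facts.

As in \cite{Y3}, $\NDRN_m$ is the class of rational $m\times m$ functions $\Phi$ that are bounded and normal on $\BT$ and \textit{non-degenerate}: $\det(\Phi-c)\not\equiv0$ for every $c\in\BC$. The last condition means that $M_\Phi$ has no eigenvalues. Those $\Phi$ that have no poles in the unit disc $\BD$ form the class $\NDARN_m$.

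\begin{thmA}[{\rm Yakubovich \cite[Theorem 2]{Y3}}]
The subnormal operators of finite type with $r(S)=0$ are, up to unitary equivalence, exactly the operators $T_F$ with $F\in\NDARN_m$, $m\ge1$.
\end{thmA}

Analytic symbols cannot produce point masses, and it has been expected that poles in $\BD$ give nothing new.

\begin{conj}[{\rm Curto, Hwang, Kang and Lee \cite{CHKL}; see also \cite{CHL2}}]
A subnormal Toeplitz operator with a rational matrix symbol is unitarily equivalent to the direct sum of a normal operator and an analytic Toeplitz operator.
\end{conj}

This is known under coprimeness conditions on the symbol; see \cite{CHL}, \cite{CHKL}, \cite{ZLZ}, \cite{ACHLP}. We show that in fact poles account for all point masses.

\begin{defn}
Let $r\ge0$. A function $\Phi\in\NDRN_m$ belongs to $\NDRN^r_m$ if there are numbers $\la_1,\dots,\la_r$ and orthonormal vectors $y_1,\dots,y_r\in L^2_m$ such that

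(a) $\Ga_\Phi x=\sum_j\langle x,y_j\rangle(\Phi-\la_j)y_j$ for all $x\in H^2_m$;

(b) $T_\Phi^*P_+y_j=\bar\la_jP_+y_j$ for all $j$;

(c) no non-zero linear combination of the $y_j$ lies in $H^2_m$ or in $H^2_{-,m}$.
\end{defn}

Thus $\rank\Ga_\Phi\le r$ in this class, and $\NDRN^0_m=\NDARN_m$.

\begin{thm}
An operator $S$ is subnormal of finite type if and only if it is unitarily equivalent to $T_\Phi$ with $\Phi\in\NDRN^r_m$ for some $m\ge1$ and $r\ge0$. In this case $r=r(S)$.
\end{thm}

\begin{cornn}
A pure subnormal operator $S$ is unitarily equivalent to a vector Toeplitz operator with a rational symbol if and only if $[S^*,S]$ has finite rank. If this holds, then $S$ is unitarily equivalent to an analytic vector Toeplitz operator if and only if $r(S)=0$.
\end{cornn}

So every operator of finite type with point masses gives a counterexample to Conjecture~1. One of size $2\times2$ is written out in \S6.

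\medskip
{\bf Scalar symbols.} Halmos \cite[Problem 5]{Hal} asked whether a subnormal Toeplitz operator on $H^2$ must be normal or analytic. Cowen and Long \cite{CoL} found a counterexample, whose self-commutator has infinite rank. We will use the next two theorems. A function is \textit{of bounded type} if it is a quotient of two $H^\infty$ functions.

\begin{thmB}[{\rm Abrahamse \cite{Ab}}]
Let $\phi\in L^\infty$, and let $\phi$ or $\bar\phi$ be of bounded type. If $[T_\phi^*,T_\phi]\ge0$ and its kernel is invariant under $T_\phi$, then $T_\phi$ is normal or $\phi\in H^\infty$.
\end{thmB}

\begin{thmC}[{\rm Nakazi and Takahashi \cite[Theorem 10]{NT}}]
The operator $[T_\phi^*,T_\phi]$ is non-negative and has finite rank if and only if $\phi-b\bar\phi\in H^\infty$ for some finite Blaschke product $b$.
\end{thmC}

\begin{conj}[{\rm see \cite[\S4]{CHL}}]
A subnormal Toeplitz operator on $H^2$ with finite rank self-commutator is normal or analytic.
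\end{conj}

The case $\phi=b\bar\phi$ was proved in \cite[Theorem 15]{NT}; see also \cite{CLL}, \cite{CHL}, \cite{ACP}. We find exactly when the conjecture fails.

\begin{defn}
A non-rational function $\phi\in L^\infty(\BT)$ is \textit{a cubic symbol} if there are a non-constant finite Blaschke product $b$ and a function $\chi$ with $\bar\chi\in H^2$ such that
\begin{equation}\label{cubic}
g:=\phi-b\bar\phi\in H^\infty,\qquad \phi+\chi\in H^2,\qquad \bar\phi\,(g-\chi)\in H^2.
\end{equation}
\end{defn}

The second condition just says that $\chi=c-P_-\phi$ for a constant $c$.

\begin{thm}
Let $\phi\in L^\infty(\BT)$, and suppose that $C=[T_\phi^*,T_\phi]\ne0$. The following are equivalent.

{\bf (1)} $T_\phi$ is subnormal and $C$ has finite rank.

{\bf (2)} $C\ge0$, $C$ has finite rank, and $\Ker C$ is invariant under $T_\phi$.

{\bf (3)} Either $\phi\in\NDARN_1$, or $\phi$ is a cubic symbol.

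\noindent Every cubic symbol $\phi$ is continuous and algebraic of degree three over $\BC(t)$. The operator $T_\phi$ is then of finite type, is neither normal nor analytic, and $\rank C=\deg b$.
\end{thm}

In particular, 2-hyponormal Toeplitz operators on $H^2$ with finite rank self-commutator, which were studied in \cite{CLL}, are all subnormal, since they are known to satisfy (2).

\begin{thm}
A cubic symbol with $\rank[T_\phi^*,T_\phi]=n$ exists if and only if $n\ge2$. For every $n\ge3$ it can be chosen so that $T_\phi$ has point masses.
\end{thm}

For instance, if $0<A<1/4$, then the formula
\begin{equation}\label{lim}
\phi\big(e^{i\theta+2i\arctan(2A\sin\theta)}\big)=e^{i\theta}(1+2iA\sin\theta)
\end{equation}
defines a cubic symbol with $n=2$.

The paper is arranged as follows. In \S1 we separate the point masses of $S$ and reproduce them by vectors in the negative Hardy space. Theorem~1 is proved in \S2, with Theorem~A as an input. As in \cite[Lemma 6 and Theorem 4]{Y3}, we obtain the symbol from the Kolmogorov--Wold representation of an isometry $V$ built from a Blaschke product. Our $V$ does not commute with $S$; it only satisfies the Brown--Halmos relation $V^*SV=S$ \cite{BH}. In \S3 we construct normal extensions for cubic symbols. Theorems 2 and 3 are proved in \S4 and \S5. Examples are given in \S6, and \S7 lists what remains open.

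\section{Point masses}

Let $S$ be of finite type, and let $N:K\to K$ be its minimal normal extension.

\begin{thmD}[{\rm see \cite{Y1}, \cite{Y2}}]
The number $r(S)$ is finite.
\end{thmD}

This belongs to the structure theory of \cite{Y2}, and it can also be read off from formulas (4.1), (4.2) in \cite[Theorem D]{Y3}. Indeed, let $E$ be the spectral measure of $N$, $M=\Range[S^*,S]$ and $e(\cdot)=P_ME(\cdot)|M$. The spaces $E(\omega)M$ span $K$ \cite{Xia}, so $\dim\Ker(N-\la)=\rank e(\{\la\})\le\dim M$. The formulas just cited express the Cauchy transform of $e$, almost everywhere, through branches of a meromorphic matrix function on an algebraic curve. This transform is therefore essentially bounded near all but finitely many points, and $e$ has finitely many atoms.

\begin{lem}
Let $r=r(S)$. There are $p\ge1$, $F\in\NDARN_p$, numbers $\la_1,\dots,\la_r$ and linearly independent bounded functionals $\ell_1,\dots,\ell_r$ on $H^2_p$ such that $\ell_j(Ff)=\la_j\ell_j(f)$ and $S$ is unitarily equivalent to the restriction of $T_F\oplus\diag(\la_j)$ to the graph
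$$
\big\{(f,\ell_1(f),\dots,\ell_r(f)):\ f\in H^2_p\big\}\subset H^2_p\oplus\BC^r .
$$
Each $\la_j$ is an eigenvalue of $F(a_j)$ for some $a_j\in\BD$. All $\ell_j$ vanish on $\alpha H^2_p$ for some scalar finite Blaschke product $\alpha$.
\end{lem}

\begin{proof}
Write $K=K_c\oplus K_d$, where $K_d$ has an orthonormal basis $\xi_1,\dots,\xi_r$ with $N\xi_j=\la_j\xi_j$ and $K_c$ contains no eigenvectors. Let $P_c$, $P_d$ be the corresponding projections. Every $N$-invariant subspace of $K_d$ reduces $N$. Hence $H\cap K_d=0$ by purity, and $P_dH=K_d$ by minimality. The space $H_c=P_cH$ is closed, because the closed subspace $H\cap K_c$ has finite codimension in it. So $H$ is the graph of a bounded surjection $Z:H_c\to K_d$. With $S_c=N|H_c$ we have $ZS_c=NZ$. Put $\ell_j=\langle Z\,\cdot\,,\xi_j\rangle$.

Since $\langle[S^*,S]x,x\rangle=\dist(N^*x,H)^2$, the rank of $[S^*,S]$ equals the dimension of $(H+N^*H)/H$. Applying $P_c$, we see that $[S_c^*,S_c]$ has finite rank too. Suppose that $S_c$ is normal on an invariant subspace $L$. Then $L$ reduces $N$. The vector of $L$ representing $\ell_j|L$ lies in $\Ker(N^*-\bar\la_j)\cap K_c=0$. Hence $ZL=0$, so $L\subset H$ and $L=0$. Thus $S_c$ is of finite type with $r(S_c)=0$, and Theorem~A lets us identify it with $T_F$, $F\in\NDARN_p$.

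The functional $\ell_j$ vanishes on $(F-\la_j)H^2_p$, which contains $\det(F-\la_j)H^2_p$. The closure of the latter space is $\alpha_jH^2_p$, where $\alpha_j$ is the finite Blaschke product formed by the zeros of the rational function $\det(F-\la_j)$ in $\BD$. As $\ell_j\ne0$, there is at least one such zero $a_j$. Take $\alpha=\prod_j\alpha_j$.
\end{proof}

\begin{lem}
There are orthonormal vectors $y_1,\dots,y_r\in H^2_{-,p}$ and a scalar finite Blaschke product $\beta$ such that

{\rm(i)} each $(F-\la_j)y_j$ is orthogonal to $H^2_p$ and to $y_1,\dots,y_r$;

{\rm(ii)} the space $\bar\beta H^2_p$ contains $H^2_p$, $F^*H^2_p$ and all $y_j$, $F^*y_j$.
\end{lem}

\begin{proof}
Choose a scalar finite Blaschke product $\theta$ such that $\theta F^*$ has entries in $H^\infty$, and unit vectors $\eta_j\in\Ker(F(a_j)-\la_j)$. Put
$$
\beta_0=\theta,\qquad \beta_j=\beta_{j-1}\,\theta\,\frac{t-a_j}{1-\bar a_jt},\qquad
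y_j=\bar\beta_{j-1}\frac{\sqrt{1-|a_j|^2}}{t-a_j}\,\eta_j .
$$
The spaces $\mathcal H_j=\bar\beta_jH^2_p$ increase with $j$, and $\mathcal H_0$ contains $H^2_p$ and $F^*H^2_p$. We have $\|y_j\|=1$ and
$$
y_j\perp\mathcal H_{j-1},\qquad y_j,\,F^*y_j\in\mathcal H_j,\qquad (F-\la_j)y_j\in\mathcal H_{j-1};
$$
the last relation holds because $(F(t)-\la_j)\eta_j$ vanishes at $a_j$. Hence the $y_j$ are orthonormal, they are orthogonal to $H^2_p$, and (ii) holds with $\beta=\beta_r$. Also $(F-\la_j)y_j\perp y_k$ for $k\ge j$. If $x\in H^2_p$, or if $x=y_k$ with $k<j$, then $(F^*-\bar\la_j)x\in\mathcal H_{j-1}$, so that $\langle(F-\la_j)y_j,x\rangle=0$.
\end{proof}

\section{Proof of Theorem 1}

\begin{proof}[Proof of Theorem 1]
{\bf a)} Let $S$ be of finite type. In the notation of Lemmas 1 and 2, consider the closed subspace
$$
\mathcal E=\Big\{f+\sum_j\ell_j(f)y_j:\ f\in H^2_p\Big\}\subset L^2_p .
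$$
It is an isometric copy of the graph in Lemma~1. So $S$ is unitarily equivalent to the operator $S'$ on $\mathcal E$ that sends $x=f+\sum_j\ell_j(f)y_j$ to $Ff+\sum_j\la_j\ell_j(f)y_j$. Since $\ell_j(f)=\langle x,y_j\rangle$, we get
\begin{equation}\label{compr}
Fx-S'x=\sum_j\langle x,y_j\rangle(F-\la_j)y_j,\qquad
\langle S'x,y_j\rangle=\la_j\langle x,y_j\rangle .
\end{equation}
By Lemma 2(i), $Fx-S'x\perp\mathcal E$. Hence $S'$ is the compression of $M_F$ to $\mathcal E$. The span of the $y_j$ meets $\mathcal E$ only in $0$, because it is orthogonal to $H^2_p$. It meets $\mathcal E^\perp$ only in $0$, because the $\ell_j$ are independent.

Put $B=t\alpha\beta$. We have $\alpha H^2_p\subset\mathcal E\subset\bar\beta H^2_p$, with finite codimensions. Therefore $B\mathcal E\subset\mathcal E$, the number $m=\dim(\mathcal E\ominus B\mathcal E)$ is finite, $\bigcap_kB^k\mathcal E=0$, and $\bigcup_k\bar B^k\mathcal E$ is dense in $L^2_p$. The Kolmogorov--Wold decomposition gives a unitary $R:L^2_m\to L^2_p$ with
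$$
RM_t=M_BR,\qquad RH^2_m=\mathcal E .
$$
As $B$ is scalar, $R^{-1}M_FR$ commutes with $M_t$. It thus equals $M_\Phi$ for a bounded $m\times m$ function $\Phi$ with normal values, and $R^{-1}S'R=T_\Phi$. The spaces $F\mathcal E$ and $F^*\mathcal E$ lie in $\bar\beta H^2_p$, so $\Ga_\Phi$ and $\Ga_{\Phi^*}$ have finite rank. Hence $\Phi$ is rational. It is non-degenerate, since $M_F$ has no eigenvalues. By \eqref{compr} and the observations following it, the vectors $R^{-1}y_j$ satisfy (a)--(c). So $\Phi\in\NDRN^r_m$.

{\bf b)} Conversely, let $\Phi\in\NDRN^r_m$ and $T=T_\Phi$. By \eqref{comm}, $[T^*,T]$ has finite rank. For $x\in H^2_m$, put
$$
\ell(x)=\big(\langle x,y_j\rangle\big)_{j=1}^r,\qquad Jx=x-\sum_j\langle x,y_j\rangle y_j,\qquad Wx=(Jx,\ell(x)).
$$
Then $W:H^2_m\to L^2_m\oplus\BC^r$ is an isometry. Condition (b) gives $\langle Tx,y_j\rangle=\la_j\langle x,y_j\rangle$, and then (a) gives $JTx=\Phi Jx$. Thus $WT=N'W$, where $N'=M_\Phi\oplus\diag(\la_j)$, and $T$ is subnormal. The projection onto $\BC^r$ is a spectral projection of $N'$, because $M_\Phi$ has no eigenvalues. By (c), $\ell$ is onto. So the reducing subspace generated by $WH^2_m$ contains $\BC^r$, and $r(T)=r$.

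It remains to prove purity. Let $T$ be normal on an invariant subspace $L$, so that $WL$ reduces $N'$. If $x\in L$, then $(0,\ell(x))=Wx'$ for some $x'\in L$. Since $Jx'=0$, (c) gives $x'=0$, whence $\ell(x)=0$. Therefore $L\subset H^2_m$ reduces $M_\Phi$. By non-degeneracy, each point of $\BC$ has a neighbourhood $\omega$ which contains no eigenvalue of $\Phi(t)$ for $t$ in some arc. The spectral projection of $M_\Phi$ for $\omega$ maps $L$ to functions in $H^2_m$ that vanish on this arc, that is, to $0$. Finitely many such $\omega$ cover the spectrum of $M_\Phi$, so $L=0$.
\end{proof}

\begin{proof}[Proof of the Corollary]
The symbol of a subnormal vector Toeplitz operator has normal values \cite{GHR}. So the first assertion follows from \eqref{comm} and Theorem~1. If $F$ is analytic and $T_F$ is of finite type, then $F\in\NDARN_m$ by \cite[Lemmas 1 and 2]{Y3}. The second assertion now follows from Theorem~A.
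\end{proof}

\begin{rem}
The bound $\rank\Ga_\Phi\le r(S)$ cannot be improved in general. Let $S$ be multiplication by $z$ on $H^2$ with the squared norm $\|f\|^2+\sum_{j=1}^rc_j|f(\la_j)|^2$, where $c_j>0$ and the points $\la_j\in\BD$ are distinct. Then $I-S^*S$ is non-negative of rank $r=r(S)$. If $T_\Phi$ is unitarily equivalent to $S$, then $\|\Phi\|_\infty\le1$, and both terms in $I-T_\Phi^*T_\Phi=T_{I-\Phi^*\Phi}+\Ga_\Phi^*\Ga_\Phi$ are non-negative. The first is a Toeplitz operator of finite rank, hence zero. So $\rank\Ga_\Phi=r$.
\end{rem}

\section{Cubic symbols and their normal extensions}

From now on the symbols are scalar. For a finite Blaschke product $b$, the space $K_b=H^2\ominus bH^2$ has dimension $\deg b$ and consists of rational functions without poles in $\clos\BD$. If $g=\phi-b\bar\phi\in H^\infty$, then
\begin{equation}\label{gsym}
b\bar g=-g,
\end{equation}
so that $g\in K_{tb}$. For $f\in H^\infty$ we write
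$$
[f]=P_+(\bar t\bar f\phi).
$$
If $[f]=0$, then $f\bar\phi\in H^2$. So the map $f\mapsto[f]$ is injective when $\bar\phi$ is not of bounded type. The first part of the next lemma is known; compare \cite{NT}, \cite{ACHLP}.

\begin{lem}
Let $g=\phi-b\bar\phi\in H^\infty$, $T=T_\phi$ and $C=[T^*,T]$. Then $C\ge0$ and $\Range C=\{[k]:k\in K_b\}$. If $b$ and $\phi$ are non-constant, then $T$ is pure.
\end{lem}

\begin{proof}
We have $b\,\Ga_{\bar\phi}x=\phi x-gx-bT^*x$. The negative part of this function is $\Ga_\phi x$, and its positive part is $Lx:=Tx-gx-bT^*x$. So \eqref{comm} gives $C=L^*L$. Here $L^*f=P_+(\phi P_-(\bar bf))$, and $P_-(\bar bH^2)=\{\bar t\bar k:k\in K_b\}$. This yields the formula for the range.

Let $T_1=T|H_1$ be normal, where $H_1$ is invariant. Since $C\ge0$, the space $H_1$ reduces $T$, and $LH_1=0$. Let $h_a$ be the projection onto $H_1$ of the reproducing kernel at $a\in\BD$. The equality $(Lx)(a)=0$, $x\in H_1$, shows that $h_a$ is orthogonal to the range of the normal operator $T_1-b(a)T_1^*-g(a)$, hence lies in its kernel. As $|b(a)|<1$, the equation $\la-b(a)\bar\la=g(a)$ has just one solution $\la$. Thus $h_a\in\Ker(T-\la)\cap\Ker(T^*-\bar\la)$. By Coburn's lemma, one of these two kernels is trivial. So $h_a=0$ for all $a$, and $H_1=0$.
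\end{proof}

In the rest of this section $\phi$ is a cubic symbol. Put
$$
\ka=g+b\bar\chi,\qquad \rho=\phi-\chi,\qquad \delta=\ka-\chi,\qquad G=\delta\bar\rho .
$$

\begin{lem}
The functions $\phi,\chi,\ka$ are H\"older continuous on $\BT$ and are the three roots of an irreducible cubic polynomial over $\BC(t)$. The functions $\phi+\chi$, $\phi\chi$, $\ka$, $\bar\chi$ and $G$ are algebraic and belong to $H^\infty$. Moreover, $G\not\equiv0$ and
\begin{equation}\label{ReG}
2\Ree G=|\delta|^2\quad\text{on }\BT .
\end{equation}
\end{lem}

\begin{proof}
Let $\mathcal A$ be the algebra $\bigcap_{p<\infty}H^p$. By M.~Riesz's theorem, $\chi\in L^p$ for all $p<\infty$. Hence $\bar\chi$, $\ka$, $e:=\phi+\chi$ and $\bar\phi(g-\chi)$ lie in $\mathcal A$. Put $d=\phi\chi$. Since
$$
g^2-eg+d=(\phi-g)(\chi-g)=-b\,\bar\phi(g-\chi),
$$
we get $d\in\mathcal A$. Next, $\phi-\ka=b\bar\rho$, so that
\begin{equation}\label{bG}
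bG=(\ka-\chi)(\phi-\ka)=-(\ka^2-e\ka+d).
\end{equation}
Adding the last two formulas and using $\ka-g=b\bar\chi$, we obtain
$G=\bar\phi(g-\chi)-\bar\chi(\ka+g-e)\in\mathcal A$.
Also $\delta=\rho-b\bar\rho$, whence $2\Ree G=2|\rho|^2-2\Ree(b\bar\rho^2)=|\delta|^2$.

The elementary symmetric functions $\sigma_1=e+\ka$, $\sigma_2=d+e\ka$, $\sigma_3=d\ka$ of $\phi,\chi,\ka$ lie in $\mathcal A$. By \eqref{gsym},
$$
b\bar\phi=\phi-g,\qquad b\bar\chi=\ka-g,\qquad b\bar\ka=\chi-g .
$$
So $b^k\bar\sigma_k$ is a polynomial in $g,\sigma_1,\sigma_2,\sigma_3$ and lies in $\mathcal A$ as well. Hence $\sigma_k\in K_{tb^k}$ is rational and bounded. Thus $\phi,\chi,\ka$ are the roots of $P(z)=z^3-\sigma_1z^2+\sigma_2z-\sigma_3$, and they are bounded.

The function $\ka\in H^\infty$ is algebraic, and $e$, $d$, $\bar\chi$, $G$ are $H^\infty$ functions belonging to $\BC(t)[\ka]$. All of them have Puiseux expansions with non-negative exponents at every point of $\BT$. So they are H\"older continuous in $\clos\BD$, and $\phi=e-\chi$ is H\"older continuous on $\BT$.

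If $\ka$ or $\chi$ were rational, then both would be, and so would $\phi=\sigma_1-\ka-\chi$. By the uniqueness theorem, neither $\ka$ nor $\chi$ can then agree with a rational function on a set of positive measure. A rational root of $P$ would therefore equal $\phi$ almost everywhere, which is excluded. So $P$ is irreducible. By \eqref{bG}, $bG=-P'(\ka)\not\equiv0$.
\end{proof}

Being algebraic, $G$ has finitely many zeros $t_1,\dots,t_s$ on $\BT$. By \eqref{ReG}, $\Ree G>0$ in $\BD$, and
\begin{equation}\label{invG}
\delta(t_j)=0,\qquad 2\Ree\frac1G=\frac1{|\rho|^2}\quad\text{on }\BT\setminus\{t_1,\dots,t_s\}.
\end{equation}
Let $\nu_j\ge0$ be the mass at $t_j$ of the Herglotz measure of $1/G$. Then $(1-\varrho)/G(\varrho t_j)\to2\nu_j$ as $\varrho\uparrow1$. The Puiseux expansion of $1/G$ at $t_j$ therefore gives, for some $\varepsilon>0$,
\begin{equation}\label{pui}
\frac1{G(t)}=\nu_j\frac{t_j+t}{t_j-t}+O\big(|t-t_j|^{\varepsilon-1}\big),\qquad t\to t_j,\ t\in\BD .
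\end{equation}

\begin{lem}
The operator $T_\phi$ is subnormal, and $M_\phi\oplus\diag(\chi(t_j))$ on $L^2\oplus\BC^s$ is a normal extension of it. If $G$ extends analytically to a neighbourhood of some $t_j$, then $T_\phi$ has point masses.
\end{lem}

\begin{proof}
The functions in $H^2$ that are H\"older continuous on $\BT$, with some positive exponent, form a dense subspace. By Privalov's theorem it is invariant under $T_\phi$ and $T_\chi$. For $x$ in this subspace, put
$$
a=T_\chi x,\qquad u=a-\phi x,\qquad y=a-\chi x,\qquad v=a-\ka x .
$$
Note that $y=-\Ga_\chi x=\Ga_\phi x$. Define
$$
Wx=\Big(\frac u\rho,\ \big(\sqrt{2\nu_j}\,y(t_j)\big)_{j=1}^s\Big).
$$

We show first that $W$ is isometric. From $u=y-\rho x$, $v=y-\delta x$ and \eqref{invG} we get, almost everywhere on $\BT$,
\begin{equation}\label{key}
\Big|\frac u\rho\Big|^2-|x|^2=\frac{|y|^2}{|\rho|^2}-2\Ree\frac{x\bar y}{\bar\rho}=2\Ree\frac{v\bar y}G .
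\end{equation}
The function $\Psi=v\bar y$ is analytic in $\BD$ and H\"older continuous in $\clos\BD$. It satisfies $\Psi(0)=0$, because $\bar y\in tH^2$, and $\Psi(t_j)=|y(t_j)|^2$, because $\delta(t_j)=0$. By \eqref{pui},
$$
\frac{\Psi(t)}{G(t)}-\sum_j\nu_j|y(t_j)|^2\,\frac{t_j+t}{t_j-t}
$$
belongs to $H^1$. Its real part on $\BT$ is $\Ree(\Psi/G)$, and its value at $0$ is $-\sum_j\nu_j|y(t_j)|^2$. Integrating \eqref{key}, we obtain
$$
\|u/\rho\|^2-\|x\|^2=-2\sum_j\nu_j|y(t_j)|^2,
$$
as required.

Now replace $x$ by $x'=T_\phi x$. Since $\phi+\chi$ and $\phi\chi$ are analytic and $\chi$ is co-analytic,
$$
x'=(\phi+\chi)x-a,\qquad T_\chi x'=T_{\chi\phi}x=\chi\phi x .
$$
It follows that $T_\chi x'-\phi x'=\phi u$ and $T_\chi x'-\chi x'=\chi y$. So $W$ extends to an isometry on $H^2$ with $WT_\phi=\big(M_\phi\oplus\diag(\chi(t_j))\big)W$.

If $G$ is analytic near $t_j$, then $1/G$ has a pole there, and $\nu_j>0$ by \eqref{pui}. The functional $x\mapsto(\Ga_\phi x)(t_j)$ is not zero. Otherwise the identities $\Ga_\phi t^{k+1}=t\,\Ga_\phi t^k-\hat\phi(-k-1)$ would give $P_-\phi=0$, and $\chi$ would be constant. Thus $WH^2$ is not orthogonal to $\BC^s$. By Lemma~4, $\phi$ is not constant on any set of positive measure, so the projection onto $\BC^s$ is a spectral projection. Hence the minimal normal extension has an eigenvector.
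\end{proof}

\section{Proof of Theorem 2}

\begin{proof}[Proof of Theorem 2]
Write $T=T_\phi$. If $N$ is a normal extension of $T$, then $\Ker C=\{x\in H^2:N^*x\in H^2\}$. So (1) implies (2).

For $\phi\in\NDARN_1$, (1) is clear. Let $\phi$ be a cubic symbol. By Lemmas 3 and 5, $T$ is of finite type, and in particular it is not normal. It is not analytic, since $\chi$ is not constant by Lemma~4. By Theorem~B, $\bar\phi$ is not of bounded type, so Lemma~3 gives $\rank C=\deg b$. Together with Lemma~4, this proves that (3) implies (1), as well as the final assertions of the theorem.

Now assume (2). If $\phi\in H^\infty$, then $\phi\in\NDARN_1$ by \eqref{comm} and Kronecker's theorem. Let $\phi\notin H^\infty$. By Theorem~B, $\bar\phi$ is not of bounded type. So $\phi$ is not rational and $f\mapsto[f]$ is injective. By Theorem~C, $g=\phi-b\bar\phi\in H^\infty$ for a finite Blaschke product $b$, which is non-constant because $C\ne0$. Composing $\phi$ with an automorphism of $\BD$ changes neither the unitary equivalence class of $T$ nor the solvability of \eqref{cubic}. So we may assume that $b(0)=0$, that is, $1\in K_b$.

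By (2) and Lemma~3, the space $M=\{[k]:k\in K_b\}$ is invariant under $T^*$. Put $u=P_+\phi-\hat\phi(0)$ and $q=[1]=\bar tu$, so that $[f]=P_+(\bar fq)$ for $f\in H^\infty$. There is $h\in K_b$ with $T^*q=[h]$. This means that $P_+((\bar\phi-\bar h)q)=0$, or
\begin{equation}\label{hu}
(\phi-h)\bar u\in H^2 .
\end{equation}

Take any $k\in K_b$ and put $k_1=P_+(k\bar u)$. Then $k_1\in K_b$ and $\bar kq=[k]+\bar t\bar k_1$. We have $P_+(\bar\phi\bar kq)=P_+(\bar k\,T^*q)=[kh]$. By \eqref{gsym}, $\bar\phi=\bar b\phi+\bar g$, so that $P_+(\bar\phi\,\bar t\bar k_1)=[bk_1]$. Therefore
$$
T^*[k]=[kh-bk_1].
$$
This vector lies in $M$, and injectivity gives $kh-bk_1\in K_b$. In particular $kh-bk_1\perp b$, that is,
$$
\langle k,b\bar h\rangle=\langle k_1,1\rangle=\langle k,u\rangle,\qquad k\in K_b .
$$
As $u-b\bar h\in H^2$, we conclude that $u-b\bar h\in bH^2$. Hence the function
$$
\chi=h-b\bar u
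$$
satisfies $\bar\chi\in H^2$.

Let $\psi=P_+\bar\phi=\bar\phi-\bar u$. Then $b\bar u=\phi-g-b\psi$, so $\phi+\chi=g+h+b\psi\in H^2$. Finally,
\begin{align*}
b\bar\phi(g-\chi)-b(\phi-h)\bar u&=(\phi-g)(g-\chi)-(\phi-h)(h-\chi)\\
&=(g-h)(\phi+\chi-g-h)=(g-h)b\psi .
\end{align*}
By \eqref{hu}, $\bar\phi(g-\chi)=(\phi-h)\bar u+(g-h)\psi\in H^2$. So $\phi$ is a cubic symbol.
\end{proof}

\section{A method of constructing cubic symbols. Proof of Theorem 3}

For a rational function $F$ we write $F_*(w)=\overline{F(1/\bar w)}$.

\begin{lem}
Let $\tau$ be a rational function of degree three that restricts to an orientation preserving diffeomorphism of $\BT$. Let $F$ and $g$ be rational functions without poles in $\clos\BD$, and let $b$ be a non-constant finite Blaschke product. Suppose that

{\rm(i)} $F=(b\circ\tau)F_*+g\circ\tau$, and $F$ is not a rational function of $\tau$;

{\rm(ii)} for each $t\in\BD$, the total order of the poles of $F_*$ in $\BD\cap\tau^{-1}(t)$ is at most the order of vanishing of $b$ at $t$.

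\noindent Then $\phi=F\circ(\tau|\BT)^{-1}$ is a cubic symbol with these $b$ and $g$. If, for some $t_0\in\BT$, $F$ takes equal values at the two points of $\tau^{-1}(t_0)\setminus\BT$, then $T_\phi$ has point masses.
\end{lem}

\begin{proof}
Let $n_+$ and $n_-$ be the numbers of solutions of $\tau(w)=t$ in $\BD$ for $|t|<1$ and for $|t|>1$. The argument principle gives $n_+-n_-=1$, and the symmetry $\tau\tau_*=1$ gives $n_++n_-=3$. So $n_+=2$ and $n_-=1$. For $|t|=1$ there is one simple solution on $\BT$, and the other two are symmetric with respect to $\BT$. Hence, for $1\le|t|\le\infty$, there is a unique solution $\omega(t)\in\BD$, and $\omega$ is holomorphic in a neighbourhood of this set. Put $\chi=F\circ\omega$, so that $\bar\chi\in H^\infty$.

By (i), $\phi$ is not rational and $\phi-b\bar\phi=g$. For $t\in\BD$, let $w',w''$ be the two solutions in $\BD$. As $t$ approaches $\BT$, one of them tends to the solution on $\BT$ and the other to $\omega(t)$. So $\phi+\chi$ and $\bar\phi(g-\chi)$ are the boundary values of
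$$
F(w')+F(w'')\qquad\text{and}\qquad-b(t)F_*(w')F_*(w''),
$$
where we used (i) at the point $\omega(t)$. Both functions are in $H^\infty$, the second one by (ii). This proves \eqref{cubic}.

On $\BT$, (i) gives $\ka=F(1/\bar\omega)$. So the last hypothesis says that $\delta(t_0)=0$, whence $G(t_0)=0$. Since $\chi$ is real analytic on $\BT$, the functions $\ka$ and $G$ extend analytically across $\BT$, and Lemma~5 applies.
\end{proof}

\begin{proof}[Proof of Theorem 3]
A pure subnormal operator with rank one self-commutator is an affine function of the shift \cite{Mor}, and an isometric Toeplitz operator is analytic \cite{BH}. By Theorem~2, a cubic symbol therefore has $n\ge2$.

Let $n\ge2$. We apply Lemma~6 with $\BD$ replaced by the upper half-plane $\BC_+$ in both variables, so that now $F_*(w)=\overline{F(\bar w)}$. Put
$$
\tau(w)=w+\frac w{w^2+1},\qquad s(t)=\sum_{j=0}^{n-2}\frac1{j-t},\qquad R(w)=w-s(\tau(w)).
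$$
We have $\tau'\ge7/8$ on $\BR$, so $\tau$ is a diffeomorphism of $\BR\cup\{\infty\}$. The function $R$ has degree $3n-2$. It has no real zeros with $\tau(w)<0$ or $\tau(w)>n-2$, because there $w$ and $s(\tau(w))$ have opposite signs. On each of the $n-2$ intervals $j<\tau(w)<j+1$ we have $s'(\tau(w))\ge8$, so $R'<0$, and $R$ decreases from $+\infty$ to $-\infty$. Thus $R$ has exactly $n-2$ real zeros $x_i$, all simple, and $n$ zeros $w_i\in\BC_+$, listed with multiplicities. Since $s$ maps the closed lower half-plane on the sphere into itself and $s(\tau(w_i))=w_i$, we have $\tau(w_i)\in\BC_+$. Put
$$
p(t)=\prod_{i=1}^n\big(t-\tau(w_i)\big),\qquad b=\frac p{p_*},\qquad
\beta(t)=\frac{p(t)\prod_{i=1}^{n-2}(t-\tau(x_i))}{\prod_{j=0}^{n-2}(t-j)^2}.
$$
Then $b$ is a Blaschke product of degree $n$, $b\beta_*=\beta$ and $\beta(\infty)=1$. Let $\beta_j=\lim_{t\to j}(t-j)^2\beta(t)$, and define
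$$
\alpha(t)=-\sum_{j=0}^{n-2}\frac{\beta_j}{t-j},\qquad F=\alpha\circ\tau+\frac{\beta\circ\tau}R,\qquad g=\alpha-b\alpha_* .
$$

Near a point where $\tau=j$ we have $1/R=(\tau-j)+O((\tau-j)^2)$, so $F$ is regular there. It is regular at the poles $\infty,\pm i$ of $\tau$ too. The zeros $x_i$ and $w_i$ of $R$ are cancelled by zeros of $\beta\circ\tau$. So the only possible poles of $F$ are the points $\bar w_i$, with orders at most their multiplicities as zeros of $R$. This gives (ii). The identity in (i) follows from $R_*=R$ and $b\beta_*=\beta$. It shows that $g$ is bounded on $\BR$, and $g$ has no poles in $\BC_+$ by its definition. If $F$ were a rational function of $\tau$, so would be $R$ and then $w$, which is impossible. By Lemma~6 and Theorem~2, we get a cubic symbol whose self-commutator has rank $n$.

If $n\ge3$, take $t_0=\tau(x_1)$, so that $\beta(t_0)=0$ and $s(t_0)=x_1$. At each of the two non-real points $w$ with $\tau(w)=t_0$ we have $R(w)=w-x_1\ne0$, and hence $F(w)=\alpha(t_0)$. So there are point masses.
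\end{proof}

\section{Concrete examples}

\begin{exnum}[one point mass and a $2\times2$ symbol]
Let
$$
\Phi(t)=\frac12\begin{pmatrix}1+t&t-t^2\\1-t^{-1}&-1-t\end{pmatrix}.
$$
In $L^2(\BT)$ with the variable $w$, put $e_1=(1+\bar w)/\sqrt2$, $e_2=(w-w^2)/\sqrt2$ and $t=w^2$. The functions $t^ke_1$, $t^ke_2$, $k\in\mathbb Z$, form an orthonormal basis, and $we_j=\Phi_{1j}(t)e_1+\Phi_{2j}(t)e_2$. Those with $k\ge0$ span the same space as $e_1,w,w^2,\dots$. So $T_\Phi$ is unitarily equivalent to the compression of $M_w$ to this space, which acts by
$$
e_1\mapsto\tfrac12e_1+\tfrac1{\sqrt2}w,\qquad w^k\mapsto w^{k+1}\quad(k\ge1).
$$
Multiplication by $z$ on $H^2$, with the squared norm $\|f\|^2+\frac38|f(\frac12)|^2$, acts in the same way on the orthonormal basis
$$
\frac1{\sqrt2\,(1-z/2)},\qquad z^{k-1}\,\frac{z-1/2}{1-z/2}\quad(k\ge1).
$$
Hence $T_\Phi$ is subnormal of finite type with one point mass, and Conjecture~1 fails for it. By Theorem~B, no smaller size is possible.
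\end{exnum}

\begin{exnum}[a cubic symbol of rank two]
Let $0<A<1/4$ and
$$
F(w)=w+A(w^2-1),\qquad \tau(w)=\frac{F(w)}{wF_*(w)}=\frac{wF(w)}{A+w-Aw^2}.
$$
On $\BT$ we have $F(e^{i\theta})=e^{i\theta}(1+2iA\sin\theta)$ and $\arg\tau(e^{i\theta})=\theta+2\arctan(2A\sin\theta)$. The latter function has derivative at least $1-4A>0$. One checks that $F+\tau^2F_*=2\tau$. The only pole of $F_*$ is a double one at $0$, and $\tau(0)=0$. Since $\deg F=2$ and $\deg\tau=3$, Lemma~6 applies with $b=-t^2$ and $g=2t$. The resulting cubic symbol is \eqref{lim}. It satisfies
$$
\phi(\phi-t)(\phi-2t)=A\big(t^2\phi^2-(\phi-2t)^2\big).
$$

Here is a second proof that $T_\phi$ is subnormal, which shows that it is unitarily equivalent to $T_F$. Let $V$ be multiplication by $w$ on $H^2$, and put
$$
X=iA(V-V^*)=X^*,\qquad U=(1+iX)^{-1}(1-iX)V .
$$
Then $U$ is an isometry whose range has codimension one, $U^*XU=V^*XV=X$, and $T_F=(1-iX)V=(1+iX)U$. Hence $U^*T_FU=T_F$.

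To see that $U$ is pure, let $x$ lie in its unitary part and put $h=w\,(1+iX)x$. For each $t\in\BD$ we can write $x=(U-t)f$ with $f\in H^2$, and then
$$
h=w\big(T_F-t(1+iX)\big)f=(\tau-t)(A+w-Aw^2)f+tAf(0).
$$
So $h$ takes one and the same value at the two points of $\BD$ where $\tau=t$. This value is an analytic function of $t\in\BD$. It continues to the whole sphere as $h(\omega(t))$, with $\omega$ as in the proof of Lemma~6. So $h$ is constant, $h=h(0)=0$, and $x=0$.

Thus $U$ is a shift of multiplicity one, and by \cite{BH} $T_F$ is a Toeplitz operator with respect to $U$. Modulo compact operators, $U=\tau(V)$ and $T_F=F(V)=\phi(U)$. So its symbol is $\phi$. This symbol is not analytic: otherwise $\phi+t^2\bar\phi=2t$ would make it a polynomial, and $3$ would divide $\deg F$.

That analytic and non-analytic Toeplitz operators can be unitarily equivalent was already known to Cowen \cite{Cow1}, \cite{Cow2}; see \cite[\S2]{CHL}.
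\end{exnum}

\begin{rem}
The introduction of \cite{ACP} quotes a theorem by which Conjecture~2 would hold whenever $gH^2\subset\Range T_\phi$, where $g=\phi-b\bar\phi$. In that form it conflicts with Example~2, because adding a large constant to $\phi$ makes $T_\phi$ invertible and preserves the other hypotheses. We have not seen the original statement, and we gave the second, direct proof above for this reason.
\end{rem}

\section{Further perspectives}

Three questions are not settled here.

1) Our construction makes no attempt to keep the size $m$ small. Theorem~2 describes the symbols that can occur for $m=1$, but we do not know the least $m$ for a general operator of finite type.

2) For $m\ge2$, Theorem~1 describes all the operators, and a class of symbols that suffices to represent them. It does not list all the symbols $\Phi$ for which $T_\Phi$ is of finite type. It would be interesting to find the matrix analogue of \eqref{cubic}.

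3) Subnormal Toeplitz operators whose self-commutator has infinite rank remain unclassified. One may ask whether the isometry of Lemma~5 still exists when $b$ in \eqref{cubic} is an arbitrary inner function.

\end{document}
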